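\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oK}{\overline{K}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Chirally cosmetic surgeries of opposite signs]{On chirally cosmetic surgeries along slopes of opposite signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K10, 57K18}

\begin{abstract}
Let $K$ be a non-trivial knot with $S^3_K(r)\cong -S^3_K(r')$, where $rr'<0$ and $r+r'\neq 0$. We prove that the invariant $\nu^+$ is positive for both $K$ and its mirror image, and that the Heegaard Floer homology of every positive surgery on $K$ lies in even degrees. It follows that an alternating knot of non-zero signature has no chirally cosmetic surgeries unless it is a $(2,n)$-torus knot, and that a positive knot has none unless it is an L-space knot.
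\end{abstract}

\maketitle

\section{Introduction}

We write $S^3_K(r)$ for the result of $r$-surgery on a knot $K$ in $S^3$, and $\oK$ for the mirror image of $K$. The symbol $\cong$ stands for an orientation-preserving homeomorphism, so that $-S^3_K(r)\cong S^3_{\oK}(-r)$. Slopes are non-zero rational numbers in lowest terms. Surgeries along distinct slopes $r,r'$ on a non-trivial knot are \emph{purely cosmetic} if $S^3_K(r)\cong S^3_K(r')$, and \emph{chirally cosmetic} if $S^3_K(r)\cong -S^3_K(r')$.

A proof that purely cosmetic surgeries do not exist has recently been announced \cite{oa}. Chirally cosmetic surgeries do exist, and the classical examples are the following.
\begin{enumerate}
\item[(A)] A $(2,n)$-torus knot has infinitely many such pairs, each with slopes of the same sign. They are listed in \cite[Corollary A.2]{iis1}.
\item[(B)] On an amphicheiral knot, the slopes $r$ and $-r$ always form such a pair.
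\end{enumerate}

Ichihara, Ito and Saito \cite{iis2} sort chirally cosmetic surgeries into three classes:
\begin{description}
\item[$0$-type] $r+r'=0$;
\item[$+$-type] $rr'>0$;
\item[$-$-type] $rr'<0$ and $r+r'\neq0$.
\end{description}
The last two together are called \emph{$\pm$-type}. They conjectured that (A) and (B) are the only examples. Ren \cite{ren} disproved this by constructing chiral knots with surgeries of $0$-type. His examples do not affect the rest of the conjecture.

\begin{conjecture}\cite[Conjecture 2 (ii), (iii)]{iis2}\label{conj}
Let $K$ be a non-trivial knot.
\begin{enumerate}
\item[(i)] If $K$ has a chirally cosmetic surgery of $+$-type, it is a $(2,n)$-torus knot.
\item[(ii)] $K$ has no chirally cosmetic surgery of $-$-type.
\end{enumerate}
\end{conjecture}

Ozsv\'ath and Szab\'o \cite[Theorem 9.8]{os-rat} showed that a surgery of $+$-type yields an L-space, so (i) is a question about L-space knots, that is, knots with a positive L-space surgery. The main theorem of \cite[Theorem 1.10]{iis2} excludes chirally cosmetic surgeries when the quantity
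\[ O(K)=\left|\frac{7a_2(K)^2-a_2(K)-10a_4(K)}{4v_3(K)}\right| \]
is small. For a homologically thin knot, for instance, it asks that $O(K)\le \frac12(|\det(K)|-2|\tau(K)|-1)$. Varvarezos \cite{va} proved (ii) for L-space knots, constrained the slopes when $\tau(K)=g(K)$, and settled alternating odd pretzel knots. Ito settled special alternating knots with sufficiently many twist regions \cite{it2} and positive $2$-bridge knots \cite{it3}. Futer, Purcell and Schleimer \cite{fps} treated hyperbolic knots up to $15$ crossings.

In this paper we prove Conjecture \ref{conj} (ii) for a class of knots that contains all homologically thin knots and all positive knots, with no condition on $O(K)$. We use the following invariants.
\begin{itemize}
\item The coefficients $a_{2i}(K)$ of the Conway polynomial, and the finite type invariants $v_3(K)$, $v_5(K)$ of \cite{it1,iis2}.
\item The torsion coefficients $t_k(K)=\sum_{j\ge1}jd_{k+j}$ for $k\geq0$, where $\Delta_K(t)=\sum_j d_jt^j$ is the symmetric Alexander polynomial with $\Delta_K(1)=1$.
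\item The concordance invariants $\tau(K)$, $V_k(K)$ and $\nu^+(K)=\min\{k\ge0 \mid V_k(K)=0\}$ from knot Floer homology \cite{nw,hw}.
\item The dimension $o(K)$ of the odd part of $HF^+(S^3_K(1))$, where the tower is taken to be even.
\end{itemize}

\subsection{Constraints for chirally cosmetic surgery of $-$-type}

Our main result is part (i) of the next theorem.

\begin{theorem}\label{thm:minus}
If a non-trivial knot $K$ has a chirally cosmetic surgery of $-$-type, then the following hold.
\begin{enumerate}
\item[(i)] $\nu^+(K)>0$ and $\nu^+(\oK)>0$.
\item[(ii)] $V_k(K)\neq V_k(\oK)$ for some $k\geq0$.
\item[(iii)] Neither slope is an integer, and one of them has denominator at least $5$.
\end{enumerate}
\end{theorem}

Condition (i) fails for every homologically thin knot. It also fails for every knot that can be unknotted by changing crossings of one sign only.

\subsection{Constraints for chirally cosmetic surgery of $\pm$-type}

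The second constraint is a parity condition, which can often be tested on the Alexander polynomial.

\begin{theorem}\label{thm:parity}
If a non-trivial knot $K$ has a chirally cosmetic surgery of $\pm$-type, then $o(K)=0$. In particular $t_k(K)\geq0$ for all $k\geq 0$, the polynomial $\Delta_K$ has degree $g(K)$ and positive leading coefficient, and $a_2(K)>0$.
\end{theorem}

\subsection{Summary of constraints}

Adding the $0$-type, we get the following improvement of \cite[Theorem 1.10]{iis2}.

\begin{theorem}\label{thm:final}
Let $K$ be a knot such that neither $K$ nor $\oK$ is an L-space knot. Each of the following conditions implies that $K$ has no chirally cosmetic surgeries.
\begin{enumerate}
\item[(i)] Exactly one of $\nu^+(K)$ and $\nu^+(\oK)$ is zero.
\item[(ii)] $V_k(K)=V_k(\oK)$ for all $k\geq0$, and one of $\tau(K),v_3(K),v_5(K)$ is non-zero.
\item[(iii)] $o(K)>0$, and one of $\tau(K),v_3(K),v_5(K)$ is non-zero.
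\end{enumerate}
\end{theorem}

Suppose that $\nu^+(K)\nu^+(\oK)=0$ and that $K$ is not an L-space knot up to mirror image. Then (i) and (ii) show that $v_3(K)\neq0$ alone excludes chirally cosmetic surgeries. For these knots, which include the thin ones, all the upper bounds on $O(K)$ in \cite[Theorem 1.10]{iis2} can be dropped.

\subsection{Applications and discussions}

For alternating knots we obtain both parts of Conjecture \ref{conj}.

\begin{corollary}\label{cor:alt}
Let $K$ be a non-trivial alternating knot that is not a $(2,n)$-torus knot.
\begin{enumerate}
\item[(i)] $K$ has no chirally cosmetic surgery of $\pm$-type.
\item[(ii)] If $\sigma(K)\neq0$, then $K$ has no chirally cosmetic surgery of any type.
\end{enumerate}
\end{corollary}

Part (ii) proves \cite[Conjecture 3]{iis2} for all knots of non-zero signature. It covers every special alternating knot, so it contains the main theorems of \cite{it2,it3} and the classification for pretzel knots in \cite{va}.

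\begin{corollary}\label{cor:other}
\begin{enumerate}
\item[(i)] A positive knot that is not an L-space knot has no chirally cosmetic surgeries.
\item[(ii)] A knot of genus one, or of unknotting number one, has a chirally cosmetic surgery of $\pm$-type if and only if it is a trefoil.
\end{enumerate}
\end{corollary}

We do not prove Conjecture \ref{conj} in full. Part (i) remains open for L-space knots. Part (ii) remains open for knots with $o(K)=0$ whose sequences $V_k(K)$ and $V_k(\oK)$ are non-zero and different. For those knots the criteria of \cite{iis2} still give independent information. We also prove nothing new about surgeries of $0$-type on alternating knots of signature zero.

\begin{remark}
The use of the Casson--Walker invariant for cosmetic surgery goes back to Boyer and Lines \cite{bl}, and its chiral version is in \cite{iis1}. Ni and Wu \cite{nw} combined it with correction terms, and Lemma \ref{lem:slope} follows their pattern. Computations of the kind made in Lemma \ref{lem:odd} appear in \cite{nw,ga}. Equation \eqref{eq:torsion} has the form of the Reidemeister torsion equation for lens space surgeries studied in \cite{ky}. Correction terms were used to constrain such surgeries through lattices by Greene \cite{gr}, and for non-integral slopes by Gibbons \cite{gi} and McCoy \cite{mc}. Our argument in Section \ref{sec:lens} uses no lattices.
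\end{remark}

\section{Parity of the Heegaard Floer homology}

We work over $\F=\Z/2\Z$. For a rational homology sphere $Y$, the module $HF^+(Y,\mathfrak s)$ is the sum of a tower $\mathcal T^+=\F[U,U^{-1}]/U\F[U]$ and a finite dimensional part $HF_\red(Y,\mathfrak s)$. We grade it by $\Z/2\Z$ so that the tower is even. Duality \cite{os-abs} sends degree $k$ in $HF_\red(Y)$ to degree $-k-1$ in $HF_\red(-Y)$, and $d(-Y,\mathfrak s)=-d(Y,\mathfrak s)$. Hence
\begin{equation}\label{eq:dual}
\dim HF_\red^{\odd}(Y)=\dim HF_\red^{\even}(-Y).
\end{equation}

\subsection{Surgery formula for the odd part}

Let $C=CFK^\infty(S^3,K)$ and $g=g(K)$. Put
\[ A_k^+=C\{i\ge0\text{ or }j\ge k\},\qquad B^+=C\{i\ge0\}, \]
and let $v_k^+,h_k^+\colon A_k^+\to B^+$ be the usual maps. We recall the following facts from \cite{os-rat,nw,ra}.
\begin{itemize}
\item $H_*(B^+)\cong\mathcal T^+$, and $H_*(A_k^+)$ is the sum of a tower and a finite dimensional module $H_\red(A_k^+)$. These towers lie in even Maslov degrees. The maps $v_k^+,h_k^+$ preserve the Maslov degree modulo $2$.
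\item On homology, $v_k^+$ is an isomorphism for $k\geq g$ and $h_k^+$ is an isomorphism for $k\le -g$. Also $H_*(A_k^+)\cong H_*(A_{-k}^+)$.
\item On the tower, $v_k^+$ is multiplication by $U^{V_k}$, where $V_k=V_k(K)\geq0$ and $V_k-1\le V_{k+1}\le V_k$.
\end{itemize}
For coprime $p>0$ and $n\neq0$, the module $HF^+(S^3_K(p/n))$ is the homology of the mapping cone of
\[ D\colon\bigoplus_{j\in\Z}(j,A^+_{\lfloor j/n\rfloor})\to\bigoplus_{j\in\Z}(j,B^+),\qquad D(j,x)=(j,v^+x)+(j+p,h^+x). \]
The cone splits according to $j \bmod p$, and this is the splitting into Spin$^c$ structures \cite[Theorem 1.1]{os-rat}.

\begin{lemma}\label{lem:odd}
We have $o(K)=\sum_{k\in\Z}\dim H_{\odd}(A_k^+)$, and
\[ |n|\,o(K)=\begin{cases}\dim HF_\red^{\odd}(S^3_K(p/n)) & (n>0),\\ \dim HF_\red^{\even}(S^3_K(p/n)) & (n<0).\end{cases} \]
\end{lemma}

\begin{proof}
Fix a class $j \bmod p$. Let $D_*$ be the map on homology for this class, and let $H$ be the corresponding summand of $HF^+$. There is an exact sequence of $\F[U]$-modules
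\[ 0\to\coker D_*\to H\to\ker D_*\to0. \]
Since $H_*(B^+)$ is even, $\ker D_*=E\oplus W$, where $E$ has even Maslov degree and $W$ is the sum of all the groups $H_\odd(A^+_{\lfloor j/n\rfloor})$ in this class. Passing to the cone shifts the parity of the $B^+$ summands relative to the $A^+$ summands. So one parity of $H$ is isomorphic to $E$, and the other is an extension of $W$ by $\coker D_*$. As $U$ acts surjectively on $\coker D_*$, this cokernel is either zero or the tower of $H$.

Cancel the isomorphisms $v_k^+$ for $k\gg0$ and $h_k^+$ for $k\ll0$. This leaves a finite cone. It has one more $A^+$ than $B^+$ if $n>0$, and one more $B^+$ than $A^+$ if $n<0$. Now count dimensions in large degrees.

If $n>0$, then $E$ is infinite dimensional, so it contains the tower. Thus $\coker D_*=0$ and the odd part of $H$ is $W$. If $n<0$, then $\coker D_*\neq0$, so it is the tower, and the even part of the reduced homology is $W$.

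Each $A_k^+$ occurs $|n|$ times in the whole cone. Summing over the classes shows that the right-hand side of the lemma is $|n|\sum_k\dim H_\odd(A_k^+)$. The case $p=n=1$ identifies this sum with $o(K)$.
\end{proof}

\subsection{Knots with $o(K)=0$}

\begin{lemma}\label{lem:torsion}
Let $K$ be a non-trivial knot with $o(K)=0$. Then
\[ t_k(K)=V_k(K)+\dim H_\red(A_k^+)\quad(k\geq0),\qquad t_{g-1}(K)=\dim\widehat{HFK}(K,g)>0. \]
Consequently $\Delta_K$ has degree $g$ and positive leading coefficient, and $a_2(K)\geq1$.
\end{lemma}

\begin{proof}
The subcomplex $Z_k=C\{i<0,\ j\geq k\}$ of $A_k^+$ has quotient $B^+$. Since $v_k^+$ is onto on homology, $H_*(Z_k)$ is the kernel of $(v_k^+)_*$. This kernel has dimension $V_k+\dim H_\red(A_k^+)$, and it is even by Lemma \ref{lem:odd}. Its dimension therefore equals
\[ \chi(Z_k)=\sum_{i<0}\sum_{j\geq k}d_{j-i}=t_k(K). \]
For $k=g-1$ only $(i,j)=(-1,g-1)$ contributes. So $H_*(Z_{g-1})\cong\widehat{HFK}(K,g)$, which is non-zero by \cite{os-genus}. The last assertion follows from $d_g=t_{g-1}(K)$ and
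\begin{equation}\label{eq:a2}
a_2(K)=\sum_{j\geq1}j^2d_j=\sum_{k\in\Z}t_{|k|}(K). \qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parity}]
If the surgery is of $+$-type, it yields an L-space \cite[Theorem 9.8]{os-rat}, and Lemma \ref{lem:odd} gives $o(K)=0$. If it is of $-$-type, write it as
\[ Y=S^3_K(p/q),\qquad -Y\cong S^3_K(-p/q'), \]
with $p,q,q'>0$ and $q\neq q'$. By Lemma \ref{lem:odd} and \eqref{eq:dual} we have $q\,o(K)=q'o(K)$, so again $o(K)=0$. Lemma \ref{lem:torsion} gives the remaining assertions.
\end{proof}

\section{Correction terms and lens spaces}\label{sec:lens}

In this section $p,q,q'$ are positive integers with $\gcd(p,qq')=1$, and $L(p,q)$ is the $p/q$-surgery on the unknot. A bar over an integer denotes its inverse for the relevant modulus.

\subsection{Dedekind sums}

We use the following properties of the Dedekind sum $s(q,p)$; see \cite{rg}. It depends only on $q \bmod p$, and
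\begin{equation}\label{eq:ded}
s(\bar q,p)=s(q,p)=-s(-q,p),\qquad |s(q,p)|\le s(1,p)=\frac{(p-1)(p-2)}{12p}.
\end{equation}
For pairwise coprime positive integers $a,b,c$, Rademacher's relation reads
\begin{equation}\label{eq:rad}
s(a\bar b,c)+s(b\bar c,a)+s(c\bar a,b)=\frac{a^2+b^2+c^2}{12abc}-\frac14.
\end{equation}
The case $b=1$ is the reciprocity law. The Casson--Walker invariant and the correction terms satisfy
\begin{equation}\label{eq:cw}
\lambda(S^3_K(p/q))=\frac qp\,a_2(K)-\frac12s(q,p),\qquad \sum_{i}d(L(p,q),i)=p\,s(q,p);
\end{equation}
see \cite{bl} and \cite[Section 3.1]{nw}.

\subsection{Surgery formula for correction terms}

The surgery formula labels the Spin$^c$ structures of $S^3_K(p/q)$ by $\Z/p\Z$, and this labelling is affine \cite{os-rat,nz}. Hence a homeomorphism between two such manifolds acts on the labels by $i\mapsto ui+u_0$, where $u$ is a unit. By \cite[Proposition 1.6]{nw}, for $0\le i<p$,
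\begin{equation}\label{eq:nw}
d(S^3_K(p/q),i)=d(L(p,q),i)-2V_{\kappa(i)}(K),
\end{equation}
where
\[ \kappa(i)=\min\left\{\left\lfloor\frac iq\right\rfloor,\left\lfloor\frac{p+q-1-i}{q}\right\rfloor\right\}. \]
For $q<p$ and $0\le i<p+q$, the recursion of \cite[Proposition 4.8]{os-abs} is
\[ d(L(p,q),i)=\frac{(2i+1-p-q)^2}{4pq}-\frac14-d(L(q,p \bmod q),i \bmod q). \]
Subtracting its values at $i+q$ and $i$ gives
\begin{equation}\label{eq:diff}
d(L(p,q),i+q)-d(L(p,q),i)=\frac{2i+1-p}{p}\qquad(0\le i<p).
\end{equation}
If $q>p$, then $\kappa(i)=0$ for all $i$, so \eqref{eq:nw} is unaffected by an affine change of labels. In that case we use the labels of $L(p,q \bmod p)$, and \eqref{eq:diff} holds as well.

\begin{lemma}\label{lem:fourier}
Let $p\geq2$ and let $K$ be any knot. There are an integer $\gamma\geq0$ with $(2\gamma-1)q<p$, and integers $w_k=w_{-k}$ with $1\le w_k\le\gamma-|k|$ for $|k|<\gamma$, such that
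\[ F(X)=1+(X-2+X^{-1})\sum_{|k|<\gamma}w_kX^k \]
satisfies
\[ \sum_{i=0}^{p-1}d(S^3_K(p/q),i)\,\zeta^i=\frac{-2\zeta^qF(\zeta^q)}{(1-\zeta)(1-\zeta^q)} \]
for every $p$-th root of unity $\zeta\neq1$. For the unknot, $F=1$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:diff} by $\zeta^{i+q}$ and sum over $i$. Since $\sum_i i\zeta^i=p/(\zeta-1)$, we get
\[ (1-\zeta^q)\sum_i d(L(p,q),i)\zeta^i=\frac{-2\zeta^q}{1-\zeta}. \]
This proves the lemma for the unknot. It also proves it, with $\gamma=0$, whenever $q>p$.

Let $q<p$ and put $h=\lfloor (p+q-1)/2q\rfloor$, so that $(2h-1)q<p$. For $|k|<h$ we have $\kappa(i)=|k|$ on the residues of $qk,\dots,qk+q-1$. On all other residues $\kappa(i)=h$. Put $w_k=V_{|k|}-V_h$ for $|k|\le h$, and let $\gamma\le h$ be the least non-negative integer with $w_\gamma=0$. The bounds on $w_k$ follow from $V_k-1\le V_{k+1}\le V_k$. Moreover
\[ \sum_i V_{\kappa(i)}\zeta^i=\frac{1-\zeta^q}{1-\zeta}\sum_{|k|<\gamma}w_k\zeta^{qk}. \]
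Substituting in \eqref{eq:nw} gives the formula.
\end{proof}

Note that $F$ is symmetric, $F(1)=1$, and the top term of $F$ is $X^\gamma$.

\subsection{Comparison with a lens space}

The next proposition is the main step in the proof of Theorem \ref{thm:minus}.

\begin{proposition}\label{prop:lens}
Assume that $q>q'$, $q\geq5$ and $s(q,p)>s(q',p)$. Then there is no knot $K$ with an affine bijection $\phi$ of $\Z/p\Z$ such that
\[ d(S^3_K(p/q),i)=d(L(p,q'),\phi(i))\quad\text{for all } i. \]
\end{proposition}

\begin{proof}
Suppose that $K$ and $\phi(i)=ui+u_0$ exist. By \eqref{eq:ded} we have $p\geq3$ and $q'\neq1$. Let $F$ and $\gamma$ be given by Lemma \ref{lem:fourier} for $S^3_K(p/q)$. If $\gamma\geq1$, then $q'<q<p$.

\medskip
\noindent\emph{Step 1: a polynomial congruence.}
Let $\xi\neq1$ be a $p$-th root of unity and let $\zeta=\xi^u$. Lemma \ref{lem:fourier}, applied to both manifolds, gives
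\[ \frac{\zeta^qF(\zeta^q)}{(1-\zeta)(1-\zeta^q)}=\frac{\xi^{q'-u_0}}{(1-\xi)(1-\xi^{q'})}. \]
Choose $\alpha,\beta,\bar q\in\{1,\dots,p-1\}$ with $\alpha uq\equiv1$, $\beta\equiv\alpha q'$ and $q\bar q\equiv1 \pmod p$. In the variable $X=\zeta^q$ the identity becomes
\begin{equation}\label{eq:torsion}
(1-X^\alpha)(1-X^\beta)F(X)=X^{l}(1-X)(1-X^{\bar q}).
\end{equation}
This holds for a fixed integer $l$ and all $p$-th roots of unity $X\neq1$.

Divide the difference of the two sides by $(1-X)^2$. The result is an integral Laurent polynomial divisible by $1+X+\dots+X^{p-1}$. Its value at $X=1$ is $\alpha\beta-\bar q$, so $\alpha\beta\equiv\bar q\pmod p$. It follows that $q'\equiv q\beta^2$.

Choose integers $0<a,b<p/2$ with $a\equiv\pm\alpha$ and $b\equiv\pm\beta$. Then
\begin{equation}\label{eq:cong}
qab\equiv\pm1,\qquad q'\equiv qb^2\pmod p.
\end{equation}
Consider the polynomial
\[ P(X)=X^\gamma F(X)\,\frac{(1-X^a)(1-X^b)}{1-X}. \]
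It has degree $N=a+b+2\gamma-1$, constant term $1$ and leading coefficient $-1$. By \eqref{eq:torsion} and $P(1)=0$, there is an integer $l'$ such that
\begin{equation}\label{eq:P}
P(X)\equiv\pm X^{l'}(1-X^{ab})\pmod{X^p-1}.
\end{equation}

\medskip
\noindent\emph{Step 2: $N<p$.}
Suppose instead that $a+b\geq p-2\gamma+1$. Since $a+b<p$, we have $\gamma\geq1$. If $\gamma=1$, then $a=b=(p-1)/2$, and \eqref{eq:cong} gives $q'\equiv\pm1$. This contradicts $1<q'<q<p$.

So $\gamma\geq2$, and $p>5(2\gamma-1)\geq15$. We estimate $F$ at $\omega=e^{2\pi\sqrt{-1}/p}$ in two ways. First, $\omega-2+\omega^{-1}<0$, and $\cos(2\pi k/p)>0$ for $|k|<\gamma$. Thus $F(\omega)$ can only decrease if each $w_k$ is replaced by $\gamma-|k|$. This replacement turns $F$ into $X^\gamma-1+X^{-\gamma}$. As $2\gamma/p<4/15$, we get
\[ F(\omega)\geq2\cos\frac{2\pi\gamma}{p}-1>2\cos\frac{4\pi}{15}-1>\frac13. \]
Second, the positive numbers $p/2-a$ and $p/2-b$ have sum at most $2\gamma-1<p/5$. Hence
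\[ \sin\frac{\pi a}{p}\,\sin\frac{\pi b}{p}=\cos\frac{\pi(p/2-a)}{p}\,\cos\frac{\pi(p/2-b)}{p}>\cos\frac\pi5>\frac45. \]
Now \eqref{eq:P} gives
\[ |F(\omega)|\le\frac{\sin(\pi/p)}{\sin(\pi a/p)\sin(\pi b/p)}<\frac{\pi}{16}\cdot\frac54<\frac14, \]
a contradiction.

\medskip
\noindent\emph{Step 3: reduction to two cases.}
Since $\deg P<p$, the congruence \eqref{eq:P} shows that $P$ has only two terms. So $P=1-X^N$. The definition of $P$ gives $P'(1)=-ab$. Therefore $N=ab$, that is,
\begin{equation}\label{eq:genus}
2\gamma-1=ab-a-b.
\end{equation}
If $a=1$ or $b=1$, then \eqref{eq:cong} gives $q'\equiv\bar q$ or $q'\equiv q$. Then $s(q',p)=s(q,p)$, contrary to our assumption.

Hence $a,b\geq2$ and $\gamma\geq1$. In particular $q'<q<p$, so $q'$ is the least positive residue of $qb^2$. Also $\gcd(a,b)=1$. Indeed, a common root $X\neq1$ of $1-X^a$ and $1-X^b$ would be a double root of $P=1-X^{ab}$.

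Write $qab=ep+\varepsilon$ with $\varepsilon=\pm1$ and $e\geq1$. Then $a,b,e$ are pairwise coprime. By \eqref{eq:genus} and $(2\gamma-1)q\le p-1$,
\[ e(ab-a-b)q\le ep-e\le qab. \]
This says that $\frac1a+\frac1b+\frac1e\geq1$. So either $e=1$ or $\{a,b,e\}=\{2,3,5\}$.

\medskip
\noindent\emph{Step 4: the case $e=1$.}
Here $p=qab-\varepsilon$. Write $b=ka+c$ with $0\le k\le b/2$ and $1\le c\le a-1$. Then $qb^2\equiv qbc+k\varepsilon\pmod p$, and
\[ q\le qb-\frac b2\le qbc+k\varepsilon\le qab-qb+\frac b2<p. \]
Thus $q'=qbc+k\varepsilon\geq q$, a contradiction.

\medskip
\noindent\emph{Step 5: the case $\{a,b,e\}=\{2,3,5\}$.}
Let $e=2$. Then $2p=15q-\varepsilon$, and $qb^2$ is congruent to
\[ 9q-p=\frac{3q+\varepsilon}{2}\qquad\text{or}\qquad 25q-3p=\frac{5q+3\varepsilon}{2}. \]
Both numbers lie in $[q,p)$, so again $q'\geq q$.

For the other values of $e$ we compare Dedekind sums. We have $q\equiv\varepsilon\,\overline{ab}$ and $q'\equiv\varepsilon b\bar a \pmod p$, and $p\equiv-\varepsilon\bar e\pmod{ab}$. By \eqref{eq:ded} and \eqref{eq:rad},
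\begin{align*}
12\varepsilon\,s(q,p)&=12s(ab,p)=\frac{p^2+a^2b^2+1}{abp}-3+12\varepsilon\,s(e,ab),\\
12\varepsilon\,s(q',p)&=12s(b\bar a,p)=\frac{p^2+a^2+b^2}{abp}-3+12\varepsilon\bigl(s(ea,b)+s(eb,a)\bigr).
\end{align*}
Therefore
\[ 12\bigl(s(q,p)-s(q',p)\bigr)=\frac{\varepsilon(a^2-1)(b^2-1)}{abp}+12\bigl(s(e,ab)-s(ea,b)-s(eb,a)\bigr). \]
For $e=5$, the values $12s(5,6)=-\frac{10}3$, $12s(1,3)=\frac23$ and $s(1,2)=0$ make the right-hand side equal to $\frac{4\varepsilon}{p}-4$. For $e=3$, the values $s(3,10)=0$ and $12s(1,5)=\frac{12}5$ make it equal to $\frac{36\varepsilon}{5p}-\frac{12}{5}$. Both are negative because $p>q\geq5$. This contradicts $s(q,p)>s(q',p)$.
\end{proof}

\section{Constraints for chirally cosmetic surgery}

We now combine the two preceding sections. A chirally cosmetic surgery with slopes of opposite signs can be written as
\begin{equation}\label{eq:homeo}
S^3_K(p/q)\cong S^3_{\oK}(p/q'),\qquad p,q,q'>0.
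\end{equation}
It is of $0$-type if $q=q'$, and of $-$-type otherwise. Replacing $K$ by $\oK$ interchanges $q$ and $q'$.

With the notation of \eqref{eq:nw}, put $\Sigma_K(p/q)=\sum_{i=0}^{p-1}V_{\kappa(i)}(K)$. Since $\kappa(0)=0$, this sum is zero exactly when $\nu^+(K)=0$.

\begin{lemma}\label{lem:slope}
If \eqref{eq:homeo} holds, then
\[ (q-q')\,a_2(K)=\frac p2\bigl(s(q,p)-s(q',p)\bigr)=\Sigma_K(p/q)-\Sigma_{\oK}(p/q'). \]
\end{lemma}

\begin{proof}
For the first equality, compare Casson--Walker invariants using \eqref{eq:cw} and $a_2(\oK)=a_2(K)$. For the second, compare the sums of all correction terms using \eqref{eq:cw} and \eqref{eq:nw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minus}]
The conclusions are symmetric in $K$ and $\oK$, so we may assume \eqref{eq:homeo} with $q>q'$. By Theorem \ref{thm:parity} we have $o(K)=0$ and $a_2(K)\geq1$. Lemma \ref{lem:slope} then gives
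\begin{equation}\label{eq:ineq}
s(q,p)>s(q',p),\qquad \Sigma_K(p/q)>\Sigma_{\oK}(p/q').
\end{equation}

We begin with (iii). The first inequality and \eqref{eq:ded} show that $q'\geq2$. Put $\delta=12\bigl(s(p,q')-s(p,q)\bigr)$. By the reciprocity law, the first equality of Lemma \ref{lem:slope} becomes
\[ 24\,a_2(K)=1-\frac{p^2+1}{qq'}+\frac{p\,\delta}{q-q'}. \]
If $q\le4$, then $qq'\le12$, and $|\delta|\le\frac32+\frac23=\frac{13}{6}$ by \eqref{eq:ded}. Hence
\[ 24\,a_2(K)<1+p|\delta|-\frac{p^2}{12}\le1+3\delta^2<16. \]
This contradicts $a_2(K)\geq1$, so $q\geq5$.

Next we prove (i). The second inequality in \eqref{eq:ineq} gives $\nu^+(K)>0$. Suppose that $\nu^+(\oK)=0$. By \eqref{eq:nw}, we then have $d(S^3_{\oK}(p/q'),j)=d(L(p,q'),j)$ for all $j$. The homeomorphism \eqref{eq:homeo} therefore induces an affine bijection $\phi$ with
\[ d(S^3_K(p/q),i)=d(L(p,q'),\phi(i))\quad\text{for all } i. \]
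Since $q>q'$, $q\geq5$ and $s(q,p)>s(q',p)$, this contradicts Proposition \ref{prop:lens}.

Finally we prove (ii). For $j\geq1$, let $n_j$ be the number of $k\in\Z$ with $V_{|k|}(K)\geq j$. Exactly $\min\{p,qn_j\}$ of the indices $0\le i<p$ satisfy $V_{\kappa(i)}(K)\geq j$. Suppose that $V_k(K)=V_k(\oK)$ for all $k\geq0$. Then Lemma \ref{lem:slope} gives
\[ (q-q')\,a_2(K)=\sum_{j\geq1}\bigl(\min\{p,qn_j\}-\min\{p,q'n_j\}\bigr)\le(q-q')\sum_{k\in\Z}V_{|k|}(K). \]
By Lemma \ref{lem:torsion} and \eqref{eq:a2}, this forces $H_\red(A_k^+)=0$ for all $k$. So large surgeries on $K$ are L-spaces. But a non-trivial L-space knot has no cosmetic surgeries along slopes of opposite signs \cite{va}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:final}]
Since neither $K$ nor $\oK$ is an L-space knot, there is no surgery of $+$-type \cite[Theorem 9.8]{os-rat}. In cases (i), (ii) and (iii), the $-$-type is excluded by Theorem \ref{thm:minus} (i), Theorem \ref{thm:minus} (ii) and Theorem \ref{thm:parity} respectively.

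Suppose that there is a surgery of $0$-type. Lemma \ref{lem:slope} gives $\Sigma_K(p/q)=\Sigma_{\oK}(p/q)$, which is impossible in case (i). Moreover $v_3(K)=v_5(K)=0$ by \cite[Corollaries 1.3 and 1.5]{it1}. Also $\tau(K)=0$, because slopes of opposite signs have non-zero sum when $\max\{\nu(K),\nu(\oK)\}>0$ \cite[Proposition 4.1 (iv)]{iis2}, and $\tau\le\nu$. This excludes cases (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alt}]
The complex of a homologically thin knot is the sum of acyclic squares and a staircase determined by $\tau$ \cite{pe}. Hence $\nu^+=\max\{\tau,0\}$ for thin knots; see also \cite{hw}. Alternating knots are thin and satisfy $|\sigma|=2|\tau|$ \cite{os-alt}. So at least one of $\nu^+(K)$ and $\nu^+(\oK)$ is zero, and exactly one is zero if $\sigma(K)\neq0$.

An alternating L-space knot is a $(2,n)$-torus knot \cite[Theorem 1.5]{os-lens}, so neither $K$ nor $\oK$ is an L-space knot. This excludes the $+$-type, and Theorem \ref{thm:minus} (i) excludes the $-$-type. Part (ii) follows from Theorem \ref{thm:final} (i).
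\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:other}]
If $K_+$ is obtained from $K_-$ by changing a negative crossing to a positive one, then $\nu^+(K_-)\le\nu^+(K_+)$ \cite{bcg}. Hence $\nu^+(\oK)=0$ whenever $K$ can be unknotted by changing positive crossings only. We also use that $\tau=g$ for L-space knots \cite{os-lens}.

(i) Let $K$ be a positive knot that is not an L-space knot. Then $\nu^+(\oK)=0$, while $\nu^+(K)\geq\tau(K)=g(K)>0$ \cite{hw,li}. As $\tau(\oK)<0$, the mirror image is not an L-space knot either. So Theorem \ref{thm:final} (i) applies.

(ii) If $K$ has unknotting number one, then one of $\nu^+(K)$ and $\nu^+(\oK)$ is zero. If $g(K)=1$, then each of the sequences $V_k(K)$ and $V_k(\oK)$ is $(0,0,\dots)$ or $(1,0,\dots)$. In both cases Theorem \ref{thm:minus} excludes the $-$-type.

If there is a surgery of $+$-type, then $K$ or $\oK$ is an L-space knot. Then $g(K)=|\tau(K)|$, and $|\tau|$ is at most the unknotting number. So in both cases $g(K)=1$, and $K$ is a trefoil \cite{gh}. Conversely, the trefoils have the surgeries (A).
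\end{proof}

\end{document}
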